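\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Flat power series with monotone coefficients]{On flat power series with prescribed monotone coefficients and strongly annular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonincreasing sequence $(w_n)\in\ell^2$ admits signs
$\eps_n=\pm1$ such that $\sum\eps_nw_nz^n$ converges uniformly on the closed unit
disc and its modulus on the unit circle lies between $c\|w\|_2-Cw_1$ and
$C\|w\|_2$, with absolute constants. The upper bound gives Salem's theorem on
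uniformly convergent power series with real signs and without its concavity
hypothesis. The two-sided bound extends the existence of flat Littlewood
polynomials from constant coefficients to all monotone ones. As an application,
we solve the coefficient problem for strongly annular functions in the monotone
case: a nonincreasing sequence $(a_n)$ can be signed so that $\sum\pm a_nz^n$ is
strongly annular if and only if $\sum a_n^2=\infty$. The minimum modulus can then
be given the largest order allowed by Parseval's identity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

We put $\T=\mathbb R/\mathbb Z$ and $e(\theta)=e^{2\pi i\theta}$. The distance from
$\theta$ to $\mathbb Z$ is $\|\theta\|$, and $|E|$ is the Lebesgue measure of $E$.
A \emph{polynomial} is a finite sum $F(\theta)=\sum_{n\ge0}\widehat F(n)e(n\theta)$.
We call it \emph{real} if its coefficients are real, in which case
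$|F(-\theta)|=|F(\theta)|$. Bernstein's inequality reads
$\|F'\|_\infty\le2\pi(\deg F)\|F\|_\infty$. The letters $c,C$ denote positive
absolute constants which may change from line to line.

Sequences are indexed by $n\ge1$, and monotone sequences are nonnegative. We write
\[
I_j=[2^j,2^{j+1})\cap\mathbb Z,\qquad
\|a\|_*=\Bigl(\sum_{j\ge0}2^j\max_{n\in I_j}|a_n|^2\Bigr)^{1/2}.
\]
We have $\|a\|_2\le\|a\|_*$. If $|a_n|\le w_n$ and $w$ is nonincreasing, then
$\|a\|_*\le\sqrt2\,\|w\|_2$.

\subsection{Motivations}

\subsubsection{Strongly annular functions}
A function $f$ analytic in the unit disc is strongly annular if
\[
\limsup_{r\to1}\ \min_{|z|=r}|f(z)|=\infty;
\]
see \cite{Bon}. By Parseval's identity its Taylor coefficients are not square
summable. Borichev, Fouchet and Zarouf \cite[Section 4]{BFZ} ask how small, and how
far from lacunary, these coefficients can be. A natural way to make the question
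precise is to prescribe a monotone sequence of moduli and to ask whether any
obstruction other than Parseval's identity remains.

\subsubsection{Bounded and flat series}
On the circle $|z|=r$ the coefficients become $a_nr^n$. We are thus led to a
weighted form of Littlewood's problem on flat polynomials: given a nonincreasing
$w\in\ell^2$, can the signs be chosen so that $|\sum\pm w_nz^n|$ is comparable to
$\|w\|_2$ on the whole unit circle? The upper bound alone is a classical question
going back to Salem.

\subsection{Known results}

\subsubsection{Strongly annular functions}
Howell \cite{How} studied strongly annular functions with coefficients $\pm1$ and
showed that they form a residual set. Examples with coefficients tending to $0$ were
found by Bonar, Carroll and Piranian \cite{BCP} and by Bonar, Carroll and Erd\H os
\cite{BCE}. In \cite{BFZ}, asymptotic formulas for the coefficients of powers of a
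Blaschke factor yield non-lacunary examples with coefficients in
$\ell^q\setminus\ell^p$, $2\le p<q$, and in classes still closer to $\ell^2$. The
moduli of these small coefficients come out of the construction and cannot be
prescribed.

\subsubsection{Bounded series}
\begin{enumerate}
\item Salem proved that if $w\in\ell^2$ is positive and decreasing and $1/w_n$ is
concave, then $\sum\zeta_nw_nz^n$ converges uniformly for suitable \emph{complex}
numbers $\zeta_n$ of modulus one; see \cite[Chapter V, \S10]{Zyg}. We know of no
earlier version with real signs, or for all monotone sequences.
\item The Rudin--Shapiro polynomials \cite{Rud}, or Spencer's theorem \cite{Spe},
handle one dyadic block at a time. Adding up the blocks requires
$\sum_j2^{j/2}w_{2^j}<\infty$. If this sum diverges, as it does for
$w_n=1/(\sqrt n\log(n+1))$, random signs almost surely give an unbounded function
\cite[Chapter 8]{KahB}.
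\item Every sequence in $\ell^2$ is dominated by the moduli of the coefficients of
a continuous function \cite{LKK}. That theorem does not prescribe the moduli.
\end{enumerate}

\subsubsection{Flat polynomials}
For complex coefficients of modulus one, flat and ultraflat polynomials are due to
K\"orner \cite{Kor} and Kahane \cite{Kah}; see also \cite{BoBo}. Balister,
Bollob\'as, Morris, Sahasrabudhe and Tiba \cite[Theorem 1.1]{BBMST} proved that for
every $M\ge3$ there are signs $p_n$ such that
\begin{equation}\label{eq:flat}
c\sqrt M\le\Bigl|\sum_{n=1}^Mp_ne(n\theta)\Bigr|\le C\sqrt M,\qquad\theta\in\T .
\end{equation}
The recent preprint \cite{OAI}, which we do not use, replaces both constants by
$1+o(1)$. All these results concern coefficients of equal modulus.

\subsection{Goals of the paper}

We solve the weighted problem for all monotone weights, and deduce that Parseval's
identity is the only obstruction for strongly annular functions with monotone moduli.

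The main difficulty is that the mass of $w$ may be spread over arbitrarily many
dyadic blocks. For the upper bound we choose the signs of each block so that its
size at a point is proportional to the distance from the previous sum to a fixed
barrier. The blocks then add up in the $\ell^2$ sense. For the lower bound we first
confine the small values to a small set. We then shrink this set with successive
blocks, until a single block is able to remove it.

We borrow partial colouring from \cite{Spe,LM} and binary rounding from \cite{LSV}.
Pushing a polynomial away from zero on bad arcs by discrepancy methods is the
strategy of \cite{BBMST}. The perturbation of cells colour by colour in
Lemma~\ref{lem:one} follows Donaldson \cite{Don}. The estimate \eqref{eq:flat} is
used as an input, so we do not give a new proof of it.

\subsection{Outline of the paper}

Section~\ref{sec:results} states Theorems~\ref{thm:flat} and \ref{thm:salem} on flat
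and bounded series. They are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:annular} contains the application to strongly annular functions,
Theorem~\ref{thm:annular}.

\section{Flat series with monotone coefficients}\label{sec:results}

\begin{thm}\label{thm:flat}
There are absolute constants $c,C>0$ with the following property. For every
nonincreasing sequence $w\in\ell^2$ there are signs $\eps_n=\pm1$ such that
$f(z)=\sum_{n\ge1}\eps_nw_nz^n$ converges uniformly for $|z|\le1$ and
\[
c\|w\|_2-Cw_1\le|f(z)|\le C\|w\|_2,\qquad|z|=1 .
\]
\end{thm}

For the upper bound, a monotone majorant is enough.

\begin{thm}\label{thm:salem}
Let $(a_n)$ be a complex sequence with $\|a\|_*<\infty$. There are signs $\eps_n$
such that $\sum\eps_na_nz^n$ converges uniformly for $|z|\le1$ and all its partial
sums are bounded there by $C\|a\|_*$. In particular, this applies whenever
$|a_n|\le w_n$ with $w\in\ell^2$ nonincreasing.
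\end{thm}

Some comments are in order.
\begin{enumerate}
\item By Parseval's identity both bounds in Theorem~\ref{thm:flat} have the best
possible order. The term $Cw_1$ cannot be removed, since $\pm z\pm z^2$ vanishes on
the circle.
\item Monotonicity cannot simply be dropped. By Sidon's theorem,
$\sum\pm k^{-1}z^{2^k}$ is unbounded for all signs.
\item Reversing the coefficients, we may also apply Theorem~\ref{thm:flat} to finite
nondecreasing sequences. Thus for each $\alpha\ge-1/2$ and all large $N$ there are
signs for which $|\sum_{n\le N}\pm n^\alpha z^n|$ is comparable to
$(\sum_{n\le N}n^{2\alpha})^{1/2}$ on the circle. For $\alpha=-1/2$ this is
$\sqrt{\log N}$.
\item We do not obtain constants $1+o(1)$, and we make no attempt to optimize them.
\end{enumerate}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:salem}}

We use the Lovett--Meka theorem \cite{LM} in the form stated in
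\cite[Section 4]{BBMST}. Let $v_1,\dots,v_M\in\mathbb R^u$ and $x_0\in[-1,1]^u$, and
let $c_i\ge0$ satisfy $\sum_i\exp(-c_i^2/16)\le u/16$. Then some $x\in[-1,1]^u$ has
at least $u/2$ coordinates equal to $\pm1$ and satisfies
$|\langle x-x_0,v_i\rangle|\le c_i\|v_i\|_2$ for all $i$.

\begin{lem}\label{lem:list}
Let $v_1,\dots,v_M$ be complex vectors of the same finite length, with
$\|v_i\|_\infty\le\alpha$. There are signs $\eps_n$ such that
\[
\Bigl|\sum_n\eps_nv_i(n)\Bigr|\le C\,i^{1/4}\bigl(\alpha\|v_i\|_2\bigr)^{1/2},
\qquad1\le i\le M .
\]
\end{lem}

\begin{proof}
We may assume that $\alpha=1$. Listing real and imaginary parts separately, we may
also assume that the vectors are real. Start from $0$ and apply the Lovett--Meka
theorem repeatedly to the coordinates not yet equal to $\pm1$. If there are $u$ of
them, take $c_i=0$ for $i\le u/32$ and $c_i=(32\log(64i/u))^{1/2}$ otherwise. Then
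$\sum_i\exp(-c_i^2/16)\le u/32+u/64$.

This step changes the $i$-th sum only if $u<32i$, and then by at most
\[
c_i\min(\sqrt u,\|v_i\|_2)\le C(i/u)^{1/8}u^{1/4}\|v_i\|_2^{1/2}.
\]
Each step at least halves $u$, so these bounds add up to at most
$Ci^{1/4}\|v_i\|_2^{1/2}$.
\end{proof}

\begin{lem}\label{lem:block}
Let $N=2^j$, let $a$ be supported on $I_j$, and put $s=\|a\|_*$ and
$\sigma=(s\|a\|_2)^{1/2}$. Let $f$ be a polynomial of degree less than $N$ such that
$d=1-|f|^2$ is positive and $\int_\T d^{-5}\le2$. Then there are signs such that
$h(\theta)=\sum_{n\in I_j}\eps_na_ne(n\theta)$ satisfies
\[
|h(\theta)|\le C\sigma\,d(\theta),\qquad\theta\in\T,
\]
and all partial sums of $h$ are bounded by $Cs$.
\end{lem}

\begin{proof}
For $t=1,\frac12,\frac14,\dots$ let $\Theta_t$ be a maximal $t/(100N)$-separated
subset of $\{d\le t\}$. Since $|d'|\le2\pi N$, the disjoint arcs of radius
$t/(200N)$ around its points lie in $\{d\le2t\}$. This set has measure at most
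$64t^5$. Hence $\#\Theta_t\le CNt^4$.

We make a list of vectors. First come the vectors $(a_ne(n\theta))_{n\in I_j}$,
$\theta\in\Theta_t$, in increasing order of $t$. Then, for $l=1,\dots,j$ in turn, we
list the restrictions of $(a_ne(n\theta))$ to each dyadic subinterval of $I_j$ of
length $2^{-l}N$, at $100\cdot2^{-l}N$ equidistant points $\theta$. Apply
Lemma~\ref{lem:list} with $\alpha=s/\sqrt N$.

A vector coming from $\Theta_t$ has index at most $CNt^4$. Thus $|h|\le C\sigma t$ on
$\Theta_t$. The set $\Theta_1$ is $1/(100N)$-dense in $\T$, so Bernstein's inequality
gives $\|h\|_\infty\le C\sigma$ and $\|h'\|_\infty\le C\sigma N$. If
$t/2<d(\theta)\le t$, then $\theta$ is within $t/(100N)$ of $\Theta_t$. Therefore
$|h(\theta)|\le C\sigma t\le2C\sigma d(\theta)$.

A vector of level $l$ has index at most $ClN$ and $\ell^2$ norm at most $2^{-l/2}s$.
Using Bernstein's inequality again, we see that the part of $h$ on a dyadic
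subinterval of level $l$ is bounded by $Cl^{1/4}2^{-l/4}s$. A proper partial sum of
$h$ consists of at most one such part for each $l$, and the bounds are summable.
\end{proof}

\begin{prop}\label{prop:finite}
For every finitely supported complex sequence $a$ there are signs such that
\[
\Bigl\|\sum_n\eps_na_ne(n\theta)\Bigr\|_\infty\le C\bigl(\|a\|_*\|a\|_2\bigr)^{1/2}
\]
and all partial sums are bounded by $C\|a\|_*$.
\end{prop}

\begin{proof}
Let $\sigma_j$ be the number $\sigma$ of Lemma~\ref{lem:block} for the restriction of
$a$ to $I_j$. By the Cauchy--Schwarz inequality,
$\sum\sigma_j^2\le\|a\|_*\|a\|_2$. We rescale so that the right-hand side equals a
small absolute constant.

Let $\Psi(u)=(1-|u|^2)^{-5}$. If $d=1-|u|^2>0$ and $|h|\le d/8$, then
$1-|u+th|^2\ge d/2$ for $-1\le t\le1$. Taylor's formula gives
\begin{equation}\label{eq:barrier}
\tfrac12\bigl(\Psi(u+h)+\Psi(u-h)\bigr)\le\Psi(u)\bigl(1+C|h|^2/d^2\bigr).
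\end{equation}

Put $f_0=0$. Suppose that $f_j$ is a signed sum over $n<2^j$, with
$\|f_j\|_\infty<1$ and
\[
\int_\T\Psi(f_j)\le\prod_{i<j}(1+C\sigma_i^2)\le2 .
\]
Lemma~\ref{lem:block} gives a signed block $h_j$ with
$|h_j|\le C\sigma_j(1-|f_j|^2)$. Since $\sigma_j$ is small,
$\|f_j\pm h_j\|_\infty<1$. By \eqref{eq:barrier}, one of the two choices
$f_{j+1}=f_j\pm h_j$ satisfies
$\int\Psi(f_{j+1})\le(1+C\sigma_j^2)\int\Psi(f_j)$. The induction continues, and all
$f_j$ are bounded by $1$. The partial sums inside a block are controlled by
Lemma~\ref{lem:block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:salem}]
Split the blocks into finite consecutive groups such that the restriction of $a$ to
the $k$-th group, $k\ge0$, has $\|\cdot\|_*$-norm at most $2^{-k}\|a\|_*$. Apply
Proposition~\ref{prop:finite} to each group.
\end{proof}

We record a special case of Proposition~\ref{prop:finite}. If $|a_n|\le\rho$ for
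$n$ in an interval of $M$ integers, and at most $m$ of these $a_n$ are nonzero, then
for suitable signs
\begin{equation}\label{eq:sparse}
\Bigl\|\sum_n\eps_na_ne(n\theta)\Bigr\|_\infty\le C\rho\,(mM)^{1/4}.
\end{equation}

\subsection{Rounding}

\begin{prop}\label{prop:round}
Let $w\ge0$ be finitely supported, let $0<\rho\le1$, and let $y_n$ be real numbers
with $1-\rho\le|y_n|\le1$. There are random signs $\eps_n$ with $\E\eps_n=y_n$ such
that
\[
Y=\Bigl\|\sum_n(\eps_n-y_n)w_ne(n\theta)\Bigr\|_\infty
\]
satisfies $Y\le C\|w\|_*$ surely and $\E Y\le C\rho^{1/4}\|w\|_*$.
\end{prop}

\begin{proof}
Write $y_n=\varsigma_n(1-2p_n)$ with $\varsigma_n=\pm1$ and $0\le p_n\le\rho/2$. We
round the $p_n$ to $0$ or $1$ by steps which preserve their expectations. First round
each $p_n$ at random to an adjacent multiple of $2^{-k_0}$. Here $k_0$ is so large
that the error is at most $\rho^{1/4}\|w\|_*$.

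Then proceed with $k=k_0,\dots,1$. Let $A_k$ be the set of $n$ for which the current
$p_n$ is an odd multiple of $2^{-k}$. Choose signs $\eta_n$ by applying
Proposition~\ref{prop:finite} to $(\varsigma_nw_n)_{n\in A_k}$. For $n\in A_k$
replace $p_n$ by $p_n+\xi\eta_n2^{-k}$, where $\xi$ is a single fair random sign. The
$p_n$ remain in $[0,1]$, and this step changes the polynomial by at most
\[
C2^{-k}\|w\|_*^{1/2}\|w1_{A_k}\|_2^{1/2}\le C2^{-k}\|w\|_* .
\]
This proves the first bound. By Markov's inequality,
$\mathbb P(n\in A_k)\le2^k\rho$. Hence
$\E\|w1_{A_k}\|_2^{1/2}\le(2^k\rho)^{1/4}\|w\|_2^{1/2}$, which gives the second.
\end{proof}

\subsection{Removing small values}

In this subsection the coefficients of the perturbations are only required to be
small. They will be rounded later. For even $N$ we use the Fej\'er kernel
\[
K_N(\theta)=\sum_{|n|<N/2}\Bigl(1-\frac{2|n|}N\Bigr)e(n\theta).
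\]
It satisfies
\begin{equation}\label{eq:fejer}
0\le K_N(\theta)\le\frac1{2N\|\theta\|^2},\qquad\int_\T K_N=1,\qquad
\int_{\|\theta\|>u}K_N\le\frac1{Nu}.
\end{equation}

\begin{lem}\label{lem:one}
There is an absolute constant $A_0$ with the following property. Let $N=2^j$,
$A\ge A_0$, $0<\beta\le1$ and $\beta N\ge A^{12}$. Let $F$ be a real polynomial of
degree at most $4N$ with $\|F'\|_\infty\le AN$. Suppose that $\{|F|<1\}$ is covered
by at most $\beta N$ arcs of length $1/N$. Then there is a real polynomial $X$ with
spectrum in $I_j$ such that
\[
|\widehat X(n)|\le C\beta^{1/4}N^{-1/2},\qquad\|X\|_\infty\le A^3,\qquad
\min_\T|F+X|\ge A^{-1/100}.
\]
\end{lem}

\begin{proof}
For even $M\le N$ put $b_M(\theta)=\frac2M\,e(3N\theta/2)K_M(\theta)$. Its spectrum
lies in $I_j$. Its coefficients are nonnegative, are at most $2/M$, and have sum $1$.
Moreover, $|b_M(\theta)|\le\min(1,(M\|\theta\|)^{-2})$.

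\emph{Step 1: the points $0$ and $1/2$.}
Take an even $M\in[N/(200A),N/(100A)]$. Then $|b_M(\theta)|\ge1/2$ for
$\|\theta\|\le A/N$. For each $\theta_0\in\{0,1/2\}$ with $|F(\theta_0)|<2A^2$, add
to $F$ the real polynomial $10A^2b_M(\theta-\theta_0)$. Call the result $G_0$.

An added term is at most $1/8$ at distance at least $1800A^2/N$ from its centre.
Within distance $A/N$ of $\theta_0$ we have $|F-F(\theta_0)|\le A^2$. Hence
$|G_0|\ge1$ within distance $A/N$ of both $0$ and $1/2$. The coefficients of $G_0-F$
are at most $CA^3/N\le C\beta^{1/4}N^{-1/2}$.

Let $Q_i$ be the closed arc of length $1/(100N)$ centred at $\theta_i=i/(100N)$,
$0\le i\le50N$. Call this cell \emph{bad} if it meets $\{|G_0|<1/2\}$. There are at
most $C\beta N$ bad cells. Their centres are at distance at least $A/(2N)$ from $0$
and $1/2$.

\emph{Step 2: one cell.}
Write $b=b_N$ and $\eta=c_1/\log A$, where $c_1$ is a small absolute constant. Let
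$G$ be a polynomial of degree at most $4N$ with $\|G'\|_\infty\le A^3N$, and suppose
that $|G|<1$ somewhere on $Q_i$. Let $\rho>0$ satisfy $\eta\rho\ge1/A$. We claim that
there is $u\in\mathbb C$, $|u|\le\rho$, such that for both signs
\begin{equation}\label{eq:avoid}
|G(\theta)\pm u\,b(\theta-\theta_i)|\ge\eta\rho,\qquad\theta\in Q_i .
\end{equation}

In the complex disc $|\zeta-\theta_i|\le1/(100N)$ we have
$|b(\zeta-\theta_i)-1|\le1/2$ and $|G'(\zeta)|\le2A^3N$. Hence
$H(\zeta)=G(\zeta)/b(\zeta-\theta_i)$ is analytic and bounded by $2A^3$ there. The
cell $Q_i$ lies in the concentric disc of half the radius. So a Taylor polynomial
$P$ of $H$, of degree $D\le C\log A$, satisfies $|H-P|\le1/A$ on $Q_i$.

The curve $P(Q_i)$ splits into at most $2D$ arcs which are monotone in both
coordinates. The part of each arc in the square $[-2\rho,2\rho]^2$ is connected and
has length at most $8\rho$. Therefore the points of the disc $|u|\le\rho$ within
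distance $3\eta\rho$ of $P(Q_i)\cup(-P(Q_i))$ fill an area at most $CD\eta\rho^2$.
This is less than $\pi\rho^2$ if $c_1$ is small. Any other point $u$ of the disc
satisfies \eqref{eq:avoid}.

\emph{Step 3: all cells.}
Let $L=\lceil C_1\eta^{-1/2}\rceil$ with $C_1$ a large absolute constant, and put
$\rho_l=(\eta/16)^l$ for $1\le l\le L$. If $A_0$ is large, then $L\le A$ and
\[
\eta\rho_L/2\ge\exp\bigl(-C\sqrt{\log A}\,\log\log A\bigr)\ge A^{-1/100}.
\]
Give the bad cell $Q_i$ the colour $l$ if $i\equiv l\pmod L$. We define successively
$G_l=G_{l-1}+X_l$, where
\[
X_l(\theta)=\sum_{Q_i\text{ of colour }l}\xi_i
\bigl(u_ib(\theta-\theta_i)+\overline{u_i}\,b(\theta+\theta_i)\bigr).
\]
Here $u_i$ is given by Step 2 with $G=G_{l-1}$ and $\rho=\rho_l$, and the signs
$\xi_i$ are still free.

The points $\pm\theta_i$ of one colour are $L/(100N)$-separated. Thus, at any
$\theta$, the terms other than the one with the nearest centre add up to at most
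$C\rho_l/L^2\le\eta\rho_l/4$. In particular, $\|X_l\|_\infty\le2\rho_l$ and
$\sum_l\|X_l\|_\infty\le1/4$. Together with $\|G_0'\|_\infty\le CA^2N$, this shows
that the hypotheses of Step 2 remain valid.

On a bad cell of colour $l$ we get $|G_l|\ge3\eta\rho_l/4$. The later colours change
this by at most $4\rho_{l+1}=\eta\rho_l/4$. On the other cells $|G_L|\ge1/4$. Since
$G_L$ is real, $|G_L|\ge A^{-1/100}$ on all of $\T$.

It remains to choose the signs. We have
\[
\widehat{X_l}(n)=2\widehat b(n)\,\Re\sum_i\xi_iu_ie(-n\theta_i).
\]
The sum is a polynomial in $e(-n/(100N))$ with at most $50N$ consecutive
coefficients, of which at most $C\beta N$ are nonzero. At step $l$ we choose the
$\xi_i$ by \eqref{eq:sparse}. Then
$|\widehat{X_l}(n)|\le C\rho_l\beta^{1/4}N^{-1/2}$, and $X=G_L-F$ has all the
required properties.
\end{proof}

The next lemma applies even when no single block has enough mass to use
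Lemma~\ref{lem:one}.

\begin{lem}\label{lem:many}
There are absolute constants $c_0,C_0>0$ such that for every $\gamma>0$ there is an
integer $k_0$ with the following property. Let $J\ge2k_0$, and let $F$ be a real
polynomial of degree less than $2^J$ with
\[
\|F'\|_\infty\le2^J,\qquad|\{|F|<1\}|\le2^{-k_0}.
\]
Let $t_j\ge0$ satisfy $\sum_{j\ge J}t_j^2\ge\gamma$. Then there is a real polynomial
$X$ with spectrum in $[2^J,\infty)$ such that
\begin{equation}\label{eq:dom}
|\widehat X(n)|\le t_j2^{-j/2},\qquad n\in I_j,\quad j\ge J,
\end{equation}
and $c_0\le|F+X|\le\|F\|_\infty+C_0$ on $\T$.
\end{lem}

\begin{proof}
Take $k_0$ larger than a suitable absolute constant and such that
\begin{equation}\label{eq:budget}
\sum_{k\ge k_0}(k+2)2^{-k/4}<\gamma .
\end{equation}
Put $m_k=\frac12+\frac1k$. Starting with $F_{k_0}=F$ and $J_{k_0}=J$, we construct
integers $J_k\ge2k$ and real polynomials $F_k$ of degree less than $2^{J_k}$. The
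difference $F_k-F$ will have spectrum in $[2^J,\infty)$ and satisfy \eqref{eq:dom}.
In addition, we shall have
\begin{gather}
|\{|F_k|<m_k\}|\le2^{-k},\qquad\|F_k'\|_\infty\le300\cdot2^{J_k},\label{eq:inv1}\\
\|F_{k+1}\|_\infty\le\max\bigl(\|F_k\|_\infty+k^{-2},\,6\bigr),\qquad
\sum_{J_k\le j<J_{k+1}}t_j^2\le(k+2)2^{-k/4}.\label{eq:inv2}
\end{gather}

\emph{The last step.}
Suppose that $t_j^2\ge2^{-k/4}$ for some $j\ge J_k$, and put $N=2^j$. Every point of
$\{|F_k|<1/4\}$ is the centre of an arc of radius $1/(1200N)$ contained in
$\{|F_k|<1/2\}$. So the former set is covered by at most $600\cdot2^{-k}N$ arcs of
length $1/N$. Apply Lemma~\ref{lem:one} to $4F_k$, with $A=\max(A_0,1200)$ and
$\beta=600\cdot2^{-k}$; note that $\beta N\ge2^k\ge A^{12}$. The coefficients of the
correction are at most $C2^{-k/4}N^{-1/2}\le t_jN^{-1/2}$. Since
$\|F_k\|_\infty\le\|F\|_\infty+8$ by \eqref{eq:inv2}, this finishes the proof.

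If the last step were never reached, \eqref{eq:budget} and \eqref{eq:inv2} would give
$\sum_{j\ge J}t_j^2<\gamma$. It is therefore enough to construct $F_{k+1}$ when
$t_j^2<2^{-k/4}$ for all $j\ge J_k$.

\emph{The inductive step.}
We skip $k$ blocks. Let $\mathcal J=[J_k+k,J_{k+1})$ be the shortest interval of
integers with $\sum_{j\in\mathcal J}t_j^2\ge2^{-k/4}$. It exists by
\eqref{eq:budget}, and the second part of \eqref{eq:inv2} holds.

Put $E=\{|F_k|<m_k\}$ and $\kappa=k^{-2}/200$. Since $m_k-m_{k+1}\ge100\kappa$, there
is $\lambda$ with $m_{k+1}\le\lambda\le m_k-\kappa$ and
\begin{equation}\label{eq:level}
|\{\lambda\le|F_k|<\lambda+\kappa\}|\le2^{-k}/100 .
\end{equation}
The measure $\nu(\Omega)=2^{-k/2}|\Omega|+2^{k/2}|\Omega\cap E|$ gives $[0,1/2]$ mass
at most $2^{-k/2}$. Split $[0,1/2]$ into intervals $\Omega_j$, $j\in\mathcal J$, with
$\nu(\Omega_j)$ proportional to $t_j^2$. Then
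\begin{equation}\label{eq:nu}
\bigl(|\Omega_j|\,|\Omega_j\cap E|\bigr)^{1/2}\le\nu(\Omega_j)\le2^{-k/4}t_j^2 .
\end{equation}

Fix $j\in\mathcal J$ and $N=2^j$. From the grid of mesh $800/N$, select the cells $Q$
which meet $\{|F_k|<\lambda\}$ and lie in $\Omega_j$ at distance at least $2^{-j/2}$
from its endpoints. The oscillation of $F_k$ on a cell is at most
$C2^{-k}\le\kappa/2$. Thus the selected cells lie in
$\{|F_k|<\lambda+\kappa/2\}\subset E$. Put
\[
g_j=\sum_Q\xi_Q1_Q,\qquad u_j(\theta)=4e(3N\theta/2)\,(g_j*K_N)(\theta),
\]
with signs $\xi_Q$ to be chosen, and
\[
U(\theta)=\sum_{j\in\mathcal J}\bigl(u_j(\theta)+\overline{u_j(-\theta)}\bigr),
\qquad F_{k+1}=F_k+U .
\]
The polynomial $u_j$ has spectrum in $I_j$, and $|u_j|\le4$. The polynomial $U$ is
real.

At most $N|\Omega_j\cap E|$ cells are selected, out of at most $N|\Omega_j|$
consecutive ones. By \eqref{eq:sparse} and \eqref{eq:nu}, we can choose the $\xi_Q$
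so that for all $n$
\[
|\widehat{g_j}(n)|\le\frac CN\bigl(N^2|\Omega_j|\,|\Omega_j\cap E|\bigr)^{1/4}
\le C2^{-k/8}t_jN^{-1/2}.
\]
Hence $U$ satisfies \eqref{eq:dom}. Bernstein's inequality gives
$\|U'\|_\infty\le32\pi\cdot2^{J_{k+1}}$, so the derivative bound in \eqref{eq:inv1}
persists.

Three further estimates follow from \eqref{eq:fejer}.
\begin{enumerate}
\item The symmetric set $\{|F_k|\ge\lambda+\kappa\}$ is at distance at least
$\kappa2^{-J_k}/600$ from all selected cells. On this set,
\[
|U|\le C\kappa^{-1}\sum_{j\in\mathcal J}2^{J_k-j}\le C\kappa^{-1}2^{-k}\le\kappa .
\]
In particular, $|F_{k+1}|\ge\lambda\ge m_{k+1}$ there.
\item Outside the interior of $\Omega_i$ we have $|u_i|\le4\cdot2^{-i/2}$. Therefore
$|U-u_j|\le1/2$ on $\Omega_j$, and $\|U\|_\infty\le9/2$. Together with (1), this
proves the first part of \eqref{eq:inv2}.
\item At the points of a selected cell $Q\subset\Omega_j$ at distance at least $8/N$
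from its endpoints, we have $|g_j*K_N-\xi_Q|\le1/4$. Thus $|u_j|\ge3$ and
$|F_{k+1}|\ge3-1-\frac12>m_{k+1}$ there.
\end{enumerate}
Consequently, up to reflection, $\{|F_{k+1}|<m_{k+1}\}$ is contained in the union of
three sets. These are the set in \eqref{eq:level}, the outer $2\%$ of the selected
cells, and the $(2^{-j/2}+800\cdot2^{-j})$-neighbourhoods of the endpoints of the
$\Omega_j$. Since $j\ge3k$ on $\mathcal J$, the total measure is at most
\[
2^{-k}\Bigl(\frac1{100}+\frac1{50}\Bigr)+C2^{-3k/2}\le2^{-k-1}.
\]
This completes the inductive step.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}

We normalize $\|w\|_2=1$. It suffices to prove that $c\le|f|\le C$ when $w_1$ is less
than a small absolute constant. Indeed, for larger $w_1$ the lower bound is trivial
if $C$ is large, and Theorem~\ref{thm:salem} gives the rest.

Put
\[
v_j=2^{j/2}w_{2^{j+1}},\qquad T_J=\sum_{j\ge J}v_j^2 .
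\]
Then
\begin{equation}\label{eq:v}
w_n\ge v_j2^{-j/2}\quad(n\in I_j),\qquad
\|w1_{I_j}\|_*^2=2v_{j-1}^2\quad(j\ge1).
\end{equation}
Also $T_0\le1\le w_1^2+2T_0$, so $1/4\le T_0\le1$.

We shall fix absolute constants in the following order: $\gamma$ small, $K$ large and
$\delta$ small in Case 1; then $q$ and $\ell$ large in Case 2. We put
$\tau=\ell^{-1/20}$. The bound on $w_1$ is chosen last. In both cases all but finitely
many signs come from Theorem~\ref{thm:salem}, so the series converges uniformly.

\medskip
\noindent\textit{Case 1: for some $J$ we have $T:=T_J\ge\tau$ and
$v_j^2\le\delta T^2$ for all $j\ge J$.}

Put $s^2=T/(4K)$ and assume that $\delta\le\gamma/(4K)$. Then $v_j^2\le\gamma s^2$
for $j\ge J$. Starting with $I_{J+1}$, form $K$ consecutive groups of blocks, each
with $s^2\le\sum v_j^2\le2s^2$. By \eqref{eq:v}, the restriction of $w$ to a group has
$\ell^2$ norm at least $s$ and $\|\cdot\|_*$-norm at most $\sqrt6\,s$.

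\emph{Random signs on one group.}
Proposition~\ref{prop:finite} gives a signed sum
$G(\theta)=\sum\varsigma_nw_ne(n\theta)$ over the group with $\|G\|_\infty\le Cs$. Let
$x,\phi$ be independent and uniform on $\T$, and put
$y_n=\varsigma_n\cos2\pi(nx+\phi)$. Then
\[
\sum_ny_nw_ne(n\theta)=\tfrac12\bigl(e(\phi)G(\theta+x)+e(-\phi)G(\theta-x)\bigr).
\]
This is bounded by $Cs$. At each $\theta$ its second moment is
$\|G\|_2^2/2\ge s^2/2$. Round the $y_n$ by Proposition~\ref{prop:round} with $\rho=1$,
and multiply the result by an independent fair sign. Since the rounding is unbiased,
we obtain a random signed sum $Z$ with $\|Z\|_\infty\le Cs$ and
$\E|Z(\theta)|^2\ge s^2/2$. Hence
\begin{equation}\label{eq:nondeg}
\mathbb P\bigl(|Z(\theta)|\ge s/2\bigr)\ge c,\qquad\theta\in\T .
\end{equation}

\emph{A bounded sum which is rarely small.}
Let $J'$ be the largest integer with $T_{J'}\ge2\gamma s^2$. All the groups lie below
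$2^{J'}$, and $T_{J'-1}\le4\gamma s^2$. Sign the groups independently as above. Sign
the other indices $n<2^{J'}$ by Proposition~\ref{prop:finite}. The resulting real
polynomial $F$ satisfies $\|F\|_\infty\le C+CKs\le C\sqrt K$.

Fix $\theta$. By \eqref{eq:nondeg} and Chebyshev's inequality, outside an event of
probability at most $C/K$, at least $cK$ of the group sums have modulus at least
$s/2$ at $\theta$. Either half of them have real part of modulus at least $s/4$, or
half of them have imaginary part of modulus at least $s/4$. We now use the
Littlewood--Offord theorem of Erd\H os \cite{Erd}: a sum of $m$ real numbers of
modulus at least $1$, with independent fair signs, falls in a given open interval of
length $2$ with probability at most $C/\sqrt m$. Applied to the fair signs of the
groups, it gives $\mathbb P(|F(\theta)|<s/4)\le C/\sqrt K$. By Fubini's theorem we can
fix $F$ with
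\[
|\{|F|<s/4\}|\le C/\sqrt K .
\]

\emph{Removing the small values.}
By Bernstein's inequality, $\|(4F/s)'\|_\infty\le2^{J'+g}$ for a positive integer
$g\le C\log(2K/T)$. The product $gT$ is bounded in terms of $K$ only. Thus, for
$\delta$ small in terms of $\gamma$ and $K$,
\[
T_{J'+g}\ge2\gamma s^2-g\delta T^2\ge\gamma s^2 .
\]
We apply Lemma~\ref{lem:many} to $4F/s$, with $J'+g$ in place of $J$ and
$t_j=4v_j/s$. Its hypothesis on the measure holds if $K$ is large in terms of
$\gamma$. The condition $J'+g\ge2k_0$ holds if $w_1$ is small, because
$2^{J'}w_1^2\ge s^2\ge\tau/(4K)$. By \eqref{eq:v}, we obtain a real polynomial $X$
with spectrum in $[2^{J'},\infty)$ such that $|\widehat X(n)|\le w_n$ and
\[
c_0s/4\le|F+X|\le C\sqrt K+C_0 .
\]

Finally we sign the indices $n\ge2^{J'}$. Up to the degree of $X$ we use
Proposition~\ref{prop:round} with $\rho=1$ and $y_nw_n=\widehat X(n)$. Beyond it we use
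Theorem~\ref{thm:salem}. The resulting series $f$ satisfies
\[
\|f-(F+X)\|_\infty\le C\|w1_{[2^{J'},\infty)}\|_*=C(2T_{J'-1})^{1/2}
\le C\sqrt\gamma\,s .
\]
We fix $\gamma$ so that this is at most $c_0s/8$; this choice is independent of all
the other parameters. Then $|f|\ge c_0s/8\ge c_0\sqrt{\tau/K}/16$, and $|f|$ is
bounded above by an absolute constant.

\medskip
\noindent\textit{Case 2: whenever $T_J\ge\tau$, there is $j\ge J$ with
$v_j^2>\delta T_J^2$.}

The constant $\delta$ is now fixed, and we may assume that $\tau\le\delta/16$. Taking
$J=0$, we find $j_0$ with $v_{j_0}^2>\delta/16$. Taking the largest $J$ with
$T_J\ge\tau$, we find $j_1\ge J\ge j_0$ with
\begin{equation}\label{eq:j1}
v_{j_1}^2>\delta\tau^2,\qquad T_{j_1+1}<\tau .
\end{equation}
Put $N=2^{j_1}$. Since $2^{j_0}w_1^2\ge\delta/16$, the numbers $2^{j_0}$ and $N$ are as
large as we wish when $w_1$ is small.

\emph{A flat window.}
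On $I_{j_0}$ we have $\sqrt\delta/4\le2^{j_0/2}w_n\le1$. Split $I_{j_0}$ into $q$
intervals of length $M=2^{j_0}/q$, where $q$ is a power of $2$. On one of them, say
$\mathcal W$, the ratio of the largest weight to the smallest weight $\mu$ is at most
$(4/\sqrt\delta)^{1/q}$.

Place the signs $p_n$ of \eqref{eq:flat} on $\mathcal W$, and put $y_n=\mu p_n/w_n$.
After shifting $\mathcal W$ to $[1,M]$, Proposition~\ref{prop:round} gives signs
$\eps_n$ such that $W(\theta)=\sum_{n\in\mathcal W}\eps_nw_ne(n\theta)$ differs from
$\mu\sum p_ne(n\theta)$ by at most
\[
C\bigl(1-(4/\sqrt\delta)^{-1/q}\bigr)^{1/4}\mu\sqrt M .
\]
Fix $q$ so large that this is less than half the lower bound for
$|\mu\sum p_ne(n\theta)|$ given by \eqref{eq:flat}. Since
$\sqrt{\delta/(16q)}\le\mu\sqrt M\le1$, we obtain
\[
m\le|W|\le C
\]
with an absolute constant $m>0$.

\emph{Concentrating the other terms near $\theta=0$.}
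Consider the runs $[k\ell,(k+1)\ell)$, $k\ge1$, contained in
$[1,4N)\setminus\mathcal W$. They cover all but at most $4\ell$ indices of this set;
those indices get the sign $+$. Give all indices of the $k$-th run the same sign
$\xi_k$. The sequence $(w_{k\ell})_{k\ge1}$ is nonincreasing, and
$\sum_kw_{k\ell}^2\le1/\ell$. By Proposition~\ref{prop:finite} we can choose the
$\xi_k$ so that the sum $\sum\xi_kw_{k\ell}e(k\ell\theta)$ over these runs is bounded
by $C\ell^{-1/2}$.

Replacing $w_n$ by $w_{k\ell}$ on each run costs at most $\ell w_1$, by monotonicity.
Hence the signed sum $D$ over $[1,4N)\setminus\mathcal W$ satisfies
\[
|D(\theta)|\le C\ell^{-1/2}\min\bigl(\ell,\|\theta\|^{-1}\bigr)+5\ell w_1 .
\]
For small $w_1$, the polynomial $F=W+D$ therefore satisfies
\[
\|F\|_\infty\le C\sqrt\ell,\qquad
|F(\theta)|\ge m/2\quad\text{for }\|\theta\|\ge C\ell^{-1/2}.
\]

\emph{Removing the small values.}
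Apply Lemma~\ref{lem:one} to $4(1-\tau)F/m$, with $A=C\sqrt\ell$ and
$\beta=C\ell^{-1/2}$. We obtain a real polynomial $X$ with spectrum in $I_{j_1}$ such
that
\[
c\ell^{-1/200}\le|(1-\tau)F+X|\le C\ell^{3/2},\qquad
|\widehat X(n)|\le C\ell^{-1/8}N^{-1/2}.
\]
By \eqref{eq:v} and \eqref{eq:j1}, we have
$\tau w_n\ge\sqrt\delta\,\ell^{-1/10}N^{-1/2}$ on $I_{j_1}$. Thus
$|\widehat X(n)|\le\tau w_n$ if $\ell$ is large. The coefficients of $(1-\tau)F+X$ are
then of the form $y_nw_n$, $n<4N$, with $1-2\tau\le|y_n|\le1$.

Round them by Proposition~\ref{prop:round}. Sign the indices $n\ge4N$ by
Theorem~\ref{thm:salem}, noting that
$\|w1_{[4N,\infty)}\|_*^2=2T_{j_1+1}<2\tau$. The resulting series $f$ satisfies
\[
\bigl\|f-\bigl((1-\tau)F+X\bigr)\bigr\|_\infty\le C\tau^{1/4}+C\tau^{1/2}
\le C\ell^{-1/80}.
\]
For a large absolute constant $\ell$, this is less than half of $c\ell^{-1/200}$. Thus
$|f|$ lies between two positive absolute constants, and the theorem is proved.
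\qed

\section{Strongly annular functions with prescribed coefficients}\label{sec:annular}

Given a nonincreasing sequence $(a_n)$ and signs $\eps=(\eps_n)$, put
\[
f_\eps(z)=\sum_{n\ge1}\eps_na_nz^n,\qquad
\sigma(r)=\Bigl(\sum_{n\ge1}a_n^2r^{2n}\Bigr)^{1/2}.
\]
By Parseval's identity, $\min_{|z|=r}|f_\eps|\le\sigma(r)$ for every $\eps$.

\begin{thm}\label{thm:annular}
Let $(a_n)$ be nonincreasing.

{\rm (1)} If $\sum a_n^2<\infty$, then no $f_\eps$ is strongly annular, and some
$f_\eps$ converges uniformly on the closed disc.

{\rm (2)} If $\sum a_n^2=\infty$, then some $f_\eps$ is strongly annular. More
precisely, for every $\eps$ in a dense $G_\delta$ subset of $\{-1,1\}^{\mathbb N}$
there are radii $r_k\to1$ such that
\[
c\,\sigma(r_k)\le|f_\eps(z)|\le C\sigma(r_k),\qquad|z|=r_k,
\]
with absolute constants $c,C>0$.
\end{thm}

\begin{proof}
Part (1) follows from Parseval's identity and Theorem~\ref{thm:salem}.

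For part (2), let $c,C$ be the constants of Theorem~\ref{thm:flat}. Let
$\mathcal U_k$ be the set of $\eps$ such that, for some $r\in(1-1/k,1)$,
\[
\tfrac12c\,\sigma(r)<|f_\eps(z)|<2C\sigma(r),\qquad|z|=r .
\]
This set is open, because for fixed $r$ the series converges uniformly in $z$ and
$\eps$.

To see that it is dense, prescribe $\eps_1,\dots,\eps_N$. The sequence $w_n=a_nr^n$ is
nonincreasing, with $w_1\le a_1$ and $\|w\|_2=\sigma(r)$. Take the signs given by
Theorem~\ref{thm:flat} for $w$, and replace the first $N$ of them by the prescribed
ones. This changes the sum by at most $2Na_1$. Since $\sigma(r)\to\infty$ as $r\to1$,
the new sequence belongs to $\mathcal U_k$ when $r$ is close to $1$. By Baire's
theorem, $\bigcap_k\mathcal U_k$ is a dense $G_\delta$ set.
\end{proof}

For example, each of the series
\[
\sum_{n\ge3}\pm\frac{z^n}{\sqrt n},\qquad
\sum_{n\ge3}\pm\frac{z^n}{\sqrt{n\log n}},\qquad
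\sum_{n\ge3}\pm\frac{z^n}{\sqrt{n\log n\log\log n}}
\]
is strongly annular for suitable signs. On the other hand,
$\sum_{n\ge3}\pm z^n/(\sqrt n\log n)$ converges uniformly on the closed disc for
suitable signs.

Both theorems of \cite{BFZ} on strongly annular functions are special cases of
Theorem~\ref{thm:annular}. For $2\le p<q$, the sequence $a_n=n^{-1/p}$ belongs to
$\ell^q$ and satisfies $\sum\min(a_{2n},a_{2n+1})^p=\infty$. Next, let $\varphi$ be
positive and increase to infinity. Choose integers $1\le N_1<N_2<\cdots$ with
$\varphi(N_k)\ge2^k$, and let $(a_n)$ take each value $1/N_k$ exactly $N_k^2$ times,
in nonincreasing order. Then
\[
\sum_n\frac{a_n^2}{\varphi(1/a_n)}<\infty,\qquad
\sum_n\min(a_{2n},a_{2n+1})^2=\infty .
\]

\end{document}
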